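\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\X}{\mb X}
\newcommand{\Xs}{\mb X^{\star}}
\newcommand{\B}{\mb B}
\newcommand{\M}{\mb M}
\newcommand{\bP}{\mb P}
\newcommand{\bE}{\mb E}
\newcommand{\Ps}{\mb{\varPsi}}
\newcommand{\Ph}{\mb{\varPhi}}
\newcommand{\bPi}{\mb{\varPi}}
\newcommand{\De}{\mb{\varDelta}}
\newcommand{\XX}{\mathbb X}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\T}{{\mathsf T}}
\newcommand{\nF}[1]{\|#1\|_F}

\begin{document}

\title{Minimax-Optimal Estimation of Simultaneously Sparse and Low-Rank Matrices from Layered Nested Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

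\begin{abstract}
We study the estimation of a $p_1\times p_2$ matrix of rank $r$ with $k$ nonzero rows from noisy linear measurements. Let $L=\log(ep_1/k)$. Bahmani and Romberg gave an efficient estimator with squared error of order $\sigma^2r(kL+p_2)$, and a minimax lower bound of order $\sigma^2d$, where $d=kL+r(k+p_2)$. We construct a nested operator with unit energy per entry and a polynomial-time estimator whose squared error is $O(\sigma^2d)$ for every target. No assumption is made on the singular values or row norms. We prove that no operator of the same energy has a better rate, and that this rate requires $\Omega(d)$ measurements. Our operator uses $O(d)$ measurements when $r\ge L^{1+\epsilon}$, and $O(d\log^2(2L))$ in all cases. For the original restricted isometry operators of Bahmani and Romberg, our estimator reduces the gap between the two bounds to its square root. We also lower the sample complexity of efficient recovery of low-rank doubly sparse matrices.
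\end{abstract}

\section{Introduction}

We consider the recovery of a $p_1\times p_2$ matrix $\Xs$, with rank at most $r$ and at most $k$ nonzero rows, from
\begin{equation}\label{eq:model}
\mb y=\mc A(\Xs)+\mb z\in\mathbb R^n,\qquad \mb z\sim\mathsf N(\mb 0,\sigma^2\mb I),
\end{equation}
when the linear operator $\mc A$ can be designed. Put
\[
L=\log\frac{ep_1}{k},\qquad d=kL+r(k+p_2),\qquad D=r(kL+p_2).
\]
Bahmani and Romberg \cite{BR} used nested operators $\mc A(\X)=\mc W(\Ps\X)$, in which $\Ps$ is a restricted isometry for sparse vectors and $\mc W$ is one for low-rank matrices. With $n\asymp D$, two convex programs give squared error $O(\sigma^2D)$, whereas their lower bound is of order $\sigma^2d$. The upper bound pays the cost $kL$ of locating the support once per singular vector, and the lower bound pays it once in total. We always have $d/2\le D\le\min\{r,L\}\,d$, and the last inequality is sharp up to a constant when $p_2\le k$.

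We reach the rate $\sigma^2d$ by giving the operator several layers. A Gaussian inner matrix with about $k+kL/\rho$ rows is too short to be a restricted isometry, but on each support it distorts at most $\rho$ directions. A short first layer therefore reveals most of the row space of the target. Each later layer is taller, but has fewer directions left to find. Once the row space is known approximately, what remains is a row-sparse regression with $O(r)$ columns, whose complexity is $d$. Dividing the energy equally among the layers would still lose a factor equal to their number. We avoid this loss by estimating only the row space in each layer, which takes little energy when the layer is tall.

\subsection{Notation}

We write $\vee$ and $\wedge$ for maximum and minimum. The letters $c,C$ denote positive absolute constants, and $\lesssim,\gtrsim,\asymp$ hide such constants. The singular values of $\M$ are $s_1(\M)\ge s_2(\M)\ge\cdots$, padded with zeros. Its spectral norm is $\|\M\|$, its restriction to the columns in $S$ is $\M_S$, and its singular value decomposition truncated at rank $\rho$ is $\M_{[\rho]}$. For a symmetric cone $\mathbb M$ let
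\[
\|\mb G\|_{\mathbb M}=\sup\{\langle\mb G,\M\rangle:\M\in\mathbb M,\ \nF{\M}\le1\}.
\]
For the cone of matrices of rank at most $\rho$, this is the norm $\|\mb G\|_{(\rho)}=\nF{\mb G_{[\rho]}}$. Projections onto subspaces are orthogonal, $\bP^\perp=\mb I-\bP$, and $\mb e_i$ is a standard basis vector. For a random variable $U$ we put $\E_q[U]=(\E|U|^q)^{1/q}$. A \emph{Gaussian} matrix or operator with $N$ rows has iid $\mathsf N(0,1/N)$ entries. A linear map $\mc M$ is a \emph{$\delta$-isometry on} $\mathbb M$ if
\[
|\langle\mc M\mb U,\mc M\mb V\rangle-\langle\mb U,\mb V\rangle|\le\delta\nF{\mb U}\nF{\mb V}\qquad\text{for all }\mb U,\mb V\in\mathbb M.
\]

\subsection{Problem setup}

Let $\XX_{k,r}$ be the set of real $p_1\times p_2$ matrices of rank at most $r$ with at most $k$ nonzero rows. We assume that $1\le r\le k\wedge p_2$ and $k\le p_1$, and that $k,r,\sigma$ are known. To cover arbitrary errors, we also allow an unknown deterministic vector $\mb\xi$ to be added to $\mb y$. It is zero unless mentioned.

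Rates are meaningful only after the scale of $\mc A$ is fixed. Define
\[
\gamma_{k,r}=\sup_{\mb0\ne\X\in\XX_{k,r}}\frac{\|\mc A(\X)\|_2^2}{\nF{\X}^2},\qquad
\bar\gamma=\frac1{p_1p_2}\sum_{i,l}\|\mc A(\mb e_i\mb e_l^\T)\|_2^2 ,
\]
so that $\bar\gamma\le\gamma_{1,1}\le\gamma_{k,r}$. The condition $\bar\gamma\le1$ is the usual constraint on sensing energy \cite{CD}. The operators of \cite{BR} meet the stronger condition $\gamma_{k,r}=O(1)$. We give results under both normalizations.

Our operators have the layered form
\begin{equation}\label{eq:layers}
\mc A(\X)=\big(w_j\mc W_j(\Ps_j\X)\big)_{j=0}^{J},\qquad \Ps_j\in\mathbb R^{m_j\times p_1},\quad w_j>0.
\end{equation}
Such an operator is nested, with the stack of the $\Ps_j$ as its inner matrix. We write $\mb y_j$ and $\mb\xi_j$ for the corresponding blocks of $\mb y$ and $\mb\xi$. Fix the following constants, which we have not optimized:
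\[
b=2^{15}+2,\qquad R=5br,\qquad\delta_0=\tfrac1{500},\qquad\delta=\delta_0/\sqrt{J+1}.
\]
We call \eqref{eq:layers} \emph{admissible} for the integers $2r=\rho_0>\dots>\rho_J>\rho_{J+1}=0$ if $\rho_{j+1}\le\rho_j/2$ for all $j$ and the following hold.
\begin{enumerate}
\item[(A1)] For every $j$ and every $|S|\le2k$, at most $\rho_{j+1}$ eigenvalues of $\Ps_{j,S}^\T\Ps_{j,S}$ lie outside $[\frac14,4]$.
\item[(A2)] $\Ps_J$ is a $\delta_0$-isometry on the $2k$-sparse vectors.
\item[(A3)] Each $\mc W_j$ is a $\delta$-isometry on $\{\M:\operatorname{rank}\M\le b\rho_j\}\cup\Ps_j\XX_{2k,R}$.
\end{enumerate}

\subsection{Contributions}

Here \emph{risk} means $\sup_{\Xs\in\XX_{k,r}}\E\nF{\widehat\X-\Xs}^2$ for a fixed operator. In particular, the target may depend on the operator.

\begin{itemize}
\item \textbf{Minimax upper bound} (Theorem \ref{thm:upper} and Corollary \ref{cor:opt}):
\begin{quote}\itshape
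There are a nested operator with $\bar\gamma\le\gamma_{1,1}\le1$ and $n\lesssim d\log^2(2(r\wedge L))$, and a polynomial-time estimator, whose risk is $O(\sigma^2d)$. If $r\ge L^{1+\epsilon}$ for a fixed $\epsilon>0$, then $n=O(d)$.
\end{quote}

\item \textbf{Restricted isometry operators} (Corollary \ref{cor:rip}):
\begin{quote}\itshape
For the Gaussian nested operator of \cite{BR}, the risk of our estimator is $O(\sigma^2\sqrt{dD})$. There is also a restricted isometry with $n\lesssim d\log^2(2(r\wedge L))$ for which its risk is $O(\sigma^2D)$.
\end{quote}

\item \textbf{Minimax lower bound} (Theorem \ref{thm:lower}):
\begin{quote}\itshape
For every linear operator with $\bar\gamma\le1$, every estimator has risk at least $c\sigma^2d\,(1\vee d/n)$.
\end{quote}
\end{itemize}

For example, let $p_2=k$ and $r\ge L^2$. The first result lowers both the number of measurements and the normalized risk from $rkL$ to the optimal order $rk$.

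Two questions remain open. Under the stronger normalization $\gamma_{k,r}=O(1)$, we obtain the exact rate when $p_2\lesssim k/L\vee kL/r^2$ or $p_2\gtrsim kL$, but not in between. We also do not know whether the factor $\log^2(2(r\wedge L))$ in $n$ can always be removed. It can be if the operator is drawn independently of the target (Proposition \ref{prop:each}).

\subsection{Related work}

Additive bounds such as $d$ are familiar for procedures that search over supports; see Bunea, She and Wegkamp \cite{BSW} and Oymak et al.\ \cite{OJFEH}. The latter paper also shows that combinations of the natural convex penalties do not reach such sample sizes with generic measurements. The difficulty is thus computational. Sparse power factorization \cite{LWB} is efficient and within a logarithmic factor of optimal, but its initialization needs rapidly decaying factors and its guarantee depends on the condition number. The guarantees for Riemannian thresholding \cite{EKPU} and reweighted least squares \cite{KM} are local. Woodruff and Yasuda \cite{WY} give streaming algorithms for a fixed input under a different sparsity model, with polylogarithmic losses. Foucart, Gribonval, Jacques and Rauhut \cite{FGJR} recover all symmetric low-rank doubly sparse matrices from $O(rkL)$ nested measurements. To our knowledge, \cite{BR} and \cite{FGJR} give the best earlier polynomial-time guarantees of this kind that cover every target.

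Several of our ingredients come from earlier work. Ma, Ma and Sun \cite{MMS} estimate a right singular subspace and then solve a group-sparse regression, for targets whose nonzero singular values are bounded below. Combining an approximate subspace with a hard thresholding step \cite{BD} follows the head and tail approximation scheme of \cite{HIS}. Condition (A1) is a metric analogue of lossy rank condensers (see \cite{FG}), and geometrically graded sketches are common in sparse recovery \cite{GSTV}. Cai and Zhang \cite{CZ} showed that the short side of a tall noisy matrix can be estimated at a lower signal level than the long side. The way we generate independent noise is known as Gaussian cloning \cite{BBH} or data fission \cite{LDWR}. The lower bound combines packings like those of \cite{BR} with the isotropy argument of \cite{CD} and the channel capacity argument of \cite{PW}. What we add is the layered operator, and an analysis in which the errors of the layers sum to $O(\sigma^2d)$ for an arbitrary spectrum.

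\section{Main Results}

\subsection{Layered estimator}

The estimator uses two subroutines.

\paragraph{Noise splitting:}
Let $\mb v\sim\mathsf N(\mb\mu,\varsigma^2\mb I)$ with $\varsigma$ known, and draw an independent $\mb g\sim\mathsf N(\mb0,\varsigma^2\mb I)$. Then $\mb v+\mb g$ and $\mb v-\mb g$ are independent with law $\mathsf N(\mb\mu,2\varsigma^2\mb I)$. By repeating this on the second vector and listing the results in reverse order, we \emph{split $\mb v$ into $K$ copies}: independent vectors $\mb v^{(i)}\sim\mathsf N(\mb\mu,2^{K-i+1}\varsigma^2\mb I)$ for $1\le i\le K$. If $\varsigma=0$, all copies equal $\mb v$.

\paragraph{Row space of one layer:}
For a projection $\bP$ on $\mathbb R^{p_2}$ of rank at most $b\rho_j$, define
\[
\mc S_{\bP}(\mb v)=\mathop{\mathrm{argmin}}_{\mb H=\mb H\bP}\|\mb v-\mc W_j(\mb H)\|_2,\qquad
\mc L_{\bP}(\mb v)=\mc S_{\bP}(\mb v)+\mc W_j^*\big(\mb v-\mc W_j\mc S_{\bP}(\mb v)\big).
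\]
By (A3) the minimizer is unique, so both maps are linear. The routine $\mathsf{Row}_j(\mb v,\varsigma,K)$ splits $\mb v$ into $K$ copies and starts from $\bP=\mb0$. For $i=1,\dots,K$, it replaces $\bP$ by the projection onto the eigenvectors for the $b\rho_j\wedge p_2$ largest eigenvalues of
\begin{equation}\label{eq:gram}
\mc L_{\bP}(\mb v^{(i)})^\T\mc L_{\bP}(\mb v^{(i)})-2^{K-i+1}\varsigma^2\sum_l\mc L_{\bP}(\mb e_l)^\T\mc L_{\bP}(\mb e_l).
\end{equation}
It returns the last projection. The subtracted term is the expected Gram matrix of the noise.

\paragraph{Main iteration:}
Let $K_j$ be the least positive integer with $2^{-K_j}\|\Ps_j\|\le\delta$. Split $\mb y$ into $T$ copies $\mb y^{(t)}$, with variances $\sigma_t^2=2^{T-t+1}\sigma^2$, and set $\X_0=\mb0$. For $t=1,\dots,T$, perform two stages.
\begin{enumerate}
\item Subspace stage. For each $j$ compute
\[
\mb v_j=\mb y_j^{(t)}/w_j-\mc W_j(\Ps_j\X_{t-1}),\qquad \bP_j=\mathsf{Row}_j(\mb v_j,\sigma_t/w_j,K_j).
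\]
Let $\bP$ project onto the span of the rows of $\X_{t-1}$ and the ranges of all $\bP_j$.
\item Thresholding stage. Keep the $k$ rows of largest norm in
\[
\big(\X_{t-1}+\Ps_J^\T\mc W_J^*(\mb v_J)\big)\bP
\]
and set the others to zero. Let $\X_t\in\XX_{k,r}$ be the rank-$r$ truncation of the result.
\end{enumerate}

\paragraph{Number of iterations:}
When $\sigma>0$, first form two independent copies $\mb y',\mb y''$ of variance $2\sigma^2$. Set $T=\lceil\log_2(2n+\|\mb y'_J\|_2/\sigma)\rceil$, run the main iteration on $\mb y''$, and call the output $\widehat\X$. Each step is a least squares problem, a spectral decomposition or a sort. Counting these as polynomial-time operations, the expected cost for the operators below is polynomial in the dimensions and in $\log(2+\nF{\Xs}/\sigma)$.

\subsection{Accuracy of the estimator and the minimax upper bound}

For $q\ge2$ put
\[
\phi_j=\sqrt{m_j(p_2+q)}+p_2+q,\qquad \Gamma_q=\frac d{w_J^2}+\sum_{j=0}^J\frac{\rho_j\phi_j}{w_j^2}.
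\]

\begin{thm}[minimax upper bound]\label{thm:upper}
Let $\mc A$ be admissible. For every $\Xs\in\XX_{k,r}$, every $\mb\xi$, and all $\sigma\ge0$, $T\ge1$ and $q\ge2$,
\begin{equation}\label{eq:main}
\E_q\big[\nF{\X_T-\Xs}\big]\le2^{-T}\nF{\Xs}+C\sigma\sqrt{\Gamma_q}+C\Big(\sum_j\|\mb\xi_j\|_2^2/w_j^2\Big)^{1/2}.
\end{equation}
If $\mb\xi=\mb0$ and $\sigma>0$, then $\E_q[\nF{\widehat\X-\Xs}]\le C\sigma\sqrt{\Gamma_q}$.
\end{thm}

The proof is in Appendix \ref{app:upper}. The key feature of the bound is that the height $m_j$ of a layer enters $\Gamma_q$ only through its square root.

To apply the theorem, let $\theta=2d/(kL)>2$ and choose
\begin{equation}\label{eq:design}
\begin{gathered}
J=\Big\lfloor\frac{\log 2r}{\log\theta}\Big\rfloor,\qquad \rho_j=\lfloor2r\theta^{-j}\rfloor,\\
m_j=\lceil C_1\theta^jd/r\rceil\ \ (j<J),\qquad m_J=\lceil C_1(kL+p_2)\rceil.
\end{gathered}
\end{equation}
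Take all $\Ps_j$ and $\mc W_j$ independent and Gaussian, with $\lceil C_2(J+1)d\rceil$ rows in each $\mc W_j$. Here $C_1$, and then $C_2$, are sufficiently large absolute constants. Since $\theta^{J-1}\le2r/\theta=rkL/d\le r\wedge L$, we have
\[
n\lesssim(J+1)^2d,\qquad J\le1+\log_2(r\wedge L).
\]
If $r\ge L^{1+\epsilon}$, then $\theta\ge2r/L\ge(2r)^{\epsilon/(1+\epsilon)}$, and so $J\le1+1/\epsilon$.

\begin{cor}[the exact rate]\label{cor:opt}
Use \eqref{eq:design} with $w_j=\frac1{3(j+1)}$ for $j<J$ and $w_J=\frac13$. With probability at least $1-e^{-k-L}$, the operator satisfies $\gamma_{1,1}\le1$ and has the following properties.
\begin{enumerate}
\item[(a)] For $\sigma>0$, the risk of $\widehat\X$ is at most $C\sigma^2d$, and
\[
\sup_{\Xs\in\XX_{k,r}}\Prob\Big(\nF{\widehat\X-\Xs}>C\sigma\sqrt{k\log\tfrac{ep_1}k+r(k+p_2)}\Big)\le e^{-d/r}.
\]
\item[(b)] For $\sigma=0$, the iteration is deterministic. For all $\Xs\in\XX_{k,r}$ and all $\mb\xi$,
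\[
\nF{\X_T-\Xs}\le2^{-T}\nF{\Xs}+C(J+1)\|\mb\xi\|_2.
\]
\item[(c)] $\|\mc A(\X)\|_2\le\nF{\X}+\sqrt{r\wedge L}\,\|\X\|$ for all $\X\in\XX_{k,r}$.
\end{enumerate}
\end{cor}

\begin{proof}
From \eqref{eq:design}, $k\ge r$ and $\rho_J<\theta$, we get for all $j$
\begin{equation}\label{eq:sizes}
m_j\ge\frac{C_1d}{2r}\ge\frac{C_1}2(k+L+p_2),\qquad m_j(\rho_{j+1}+1)\ge C_1kL,\qquad \rho_jm_j\lesssim d.
\end{equation}
Thus Lemma \ref{lem:outliers} gives (A1). In the terminology of Lemma \ref{lem:net}, the set in (A2) has complexity $O(kL)$ and the sets in (A3) have complexity $O(d)$, so that lemma gives (A2) and (A3). Since $\log p_1\le k+L$, Lemma \ref{lem:gauss} shows that all columns of all $\Ps_j$ have squared norm at most $2$. For large $C_1,C_2$, the failure probabilities over the $J+1\le2L$ layers sum to at most $e^{-k-L}$.

As $\sum_jw_j^2<\frac13$, the column bound and (A3) give $\gamma_{1,1}\le1$. Since $\rho_1\le r\wedge L$, Lemma \ref{lem:outliers} also gives $\nF{\Ps_j\X}\le\frac54\nF{\X}+\sqrt{r\wedge L}\,\|\X\|$. This proves (c).

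Take $q=d/r$. Then $\rho_j(p_2+q)\le4\cdot2^{-j}d$, so \eqref{eq:sizes} yields $\rho_j\phi_j\lesssim2^{-j/2}d$. Hence
\[
\Gamma_q\lesssim d+d\sum_{j\ge0}(j+1)^22^{-j/2}\lesssim d.
\]
Part (a) follows from Theorem \ref{thm:upper}, the inequality $\E_2\le\E_q$, and Markov's inequality. Part (b) is \eqref{eq:main} with $\sigma=0$.
\end{proof}

This operator need not be a restricted isometry. By part (c), however, it amplifies by at most a factor of two every target whose stable rank $\nF{\X}^2/\|\X\|^2$ is at least $r\wedge L$. The next corollary stays within the normalization of \cite{BR}.

\begin{cor}[restricted isometry operators]\label{cor:rip}\leavevmode
\begin{enumerate}
\item[(a)] Let $\mc A(\X)=\mc W(\Ps\X)$, where $\Ps$ has $m$ rows. As in \cite[Theorem 1]{BR}, suppose that the restricted isometry constants of $\Ps$ for sparsity $2k$ and of $\mc W$ for rank $4r$ are below a sufficiently small absolute constant. Then the risk of $\widehat\X$ is at most $C\sigma^2(d+r\sqrt{mp_2})$.
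\item[(b)] Use \eqref{eq:design} with $w_j^2=m_j/m$, where $m=\sum_jm_j$. With probability at least $1-2e^{-k-L}$, the operator has restricted isometry constant at most $0.01$ on $\XX_{2k,2r}$, and the risk of $\widehat\X$ is at most $C\sigma^2(d+D\sqrt{rp_2/d})\lesssim\sigma^2D$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $\delta'$ bound both constants. A $2k$-sparse vector is a sum of two orthogonal $k$-sparse vectors. A matrix of rank at most $R$ is a sum of $5b$ mutually orthogonal matrices of rank at most $r$. By polarization and Cauchy--Schwarz, $\Ps$ is a $2\delta'$-isometry on the former set and $\mc W$ is a $5b\delta'$-isometry on the latter. So $\mc A$ is admissible with $J=0$ and $w_0=1$. Apply Theorem \ref{thm:upper} with $q=2$.

(b) Admissibility does not depend on the weights. The stack of the $w_j\Ps_j$ is a Gaussian matrix with $m\ge C_1kL$ rows, so Lemma \ref{lem:net} and (A3) give the isometry claim. Since $\theta^{J-1}d/r\le kL$, we have $m\asymp m_J\asymp D/r$. By \eqref{eq:sizes}, $w_J^{-2}\lesssim1$ and $w_j^{-2}\lesssim D/d$. For $q=2$, \eqref{eq:sizes} also gives $\sum_j\rho_j\phi_j\lesssim\sqrt{d\,rp_2}$. Apply Theorem \ref{thm:upper}.
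\end{proof}

When $m\asymp kL$, as in \cite[Corollary 1]{BR}, the extra term in (a) is of order $\sqrt{rkL\cdot rp_2}\le\sqrt{Dd}$. It is $O(d)$ if $p_2\lesssim k/L\vee kL/r^2$ or $p_2\gtrsim kL$.

\subsection{The minimax lower bound}

The next theorem replaces $\gamma_{k,r}$ in the lower bound of \cite{BR} by the smaller quantity $\bar\gamma$. It also accounts for the number of measurements.

\begin{thm}[minimax lower bound]\label{thm:lower}
Let $\mc A$ be any linear operator and let $\sigma,\tau>0$. Suppose that a possibly randomized estimator satisfies $\Prob(\nF{\widehat\X-\Xs}>\tau)\le\frac12$ for every $\Xs\in\XX_{k,r}$. Then
\[
\bar\gamma\,\tau^2\ge c\,\sigma^2d\,\Big(1\vee\frac dn\Big).
\]
The same holds, with $\E\bar\gamma$ in place of $\bar\gamma$, if $\mc A$ is drawn independently of the target and the noise and the probability includes this draw.
\end{thm}

Together with Corollary \ref{cor:opt}, this shows that the minimax risk over operators with $\bar\gamma\le1$ is of order $\sigma^2d$ for all $p_1,p_2,k,r$, and that it is attained in polynomial time.

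\section{Extensions}

\subsection{Operators drawn independently of the target}

The intermediate layers protect against supports on which $\Ps_0$ is badly conditioned. They can be omitted for a target fixed in advance.

\begin{prop}\label{prop:each}
There are a random nested operator with $n\lesssim d$ and an algorithm, running in time polynomial in the dimensions and $T$, with the following property. For each $\Xs\in\XX_{k,r}$, with probability at least $1-e^{-k-L}$, we have $\gamma_{1,1}\le1$ and the output on $\mb y=\mc A(\Xs)+\mb\xi$ satisfies
\[
\nF{\X_T-\Xs}\lesssim2^{-T}\nF{\Xs}+\|\mb\xi\|_2\qquad\text{for all }\mb\xi.
\]
\end{prop}

Taking $\mb\xi=\mb z$ and $T$ large gives error $O(\sigma\sqrt d)$ from $O(d)$ measurements. By Theorem \ref{thm:lower}, both orders are optimal.

\subsection{Low-rank and doubly sparse matrices}

Short inner matrices also help when both the rows and the columns are sparse.

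\begin{thm}\label{thm:double}
Let $p_1=p_2=p$. There are an operator with $\bar\gamma\le1$ and
\[
n\lesssim rk+\sqrt r\,kL,
\]
and a deterministic algorithm running in time polynomial in $p$ and $T$, with the following property. For every $\Xs$ of rank at most $r$ with at most $k$ nonzero rows and at most $k$ nonzero columns, and for every $\mb\xi$, the output on $\mb y=\mc A(\Xs)+\mb\xi$ has Frobenius error at most $C(2^{-T}\nF{\Xs}+\|\mb\xi\|_2)$.
\end{thm}

This improves the count $rkL$ of \cite{FGJR} by a factor of order $\sqrt r\wedge L$. For $r\ge L^2$ it gives $n\lesssim rk$, which is optimal because the class contains a subspace of dimension $rk$.

\appendix
\section{Auxiliary tools}

This appendix collects the standard facts used in the proofs.

\begin{lem}[{Gaussian estimates, \cite[Lemma 1]{LM} and \cite{DS}}]\label{lem:gauss}\leavevmode
\begin{enumerate}
\item[(a)] If $\mb g\in\mathbb R^m$ is centered Gaussian with covariance at most $\varsigma^2\mb I$, then $|\|\mb g\|_2^2-\E\|\mb g\|_2^2|\le2\varsigma^2(\sqrt{mu}+u)$ with probability at least $1-2e^{-u}$.
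\item[(b)] A Gaussian $m\times l$ matrix $\mb G$ with $l\le m$ has all $l$ singular values within $\sqrt{l/m}+u$ of $1$ with probability at least $1-2e^{-mu^2/2}$.
\item[(c)] If $f$ is $1$-Lipschitz in the Frobenius norm and $f(\mb G)$ has median $0$, then $\Prob(f(\mb G)\ge u)\le e^{-mu^2/2}$ for $u>0$.
\end{enumerate}
\end{lem}

An \emph{elementary cone} is the set of matrices of rank at most $\rho$ with columns in a subspace $U$ and rows in a subspace $V$. A union of $\Lambda$ elementary cones has \emph{complexity} $\log\Lambda+\max\rho(\dim U+\dim V+1)$. For example, there are at most $e^{2kL}$ supports of size $2k\wedge p_1$. Hence $\XX_{2k,R}$ and $\Ps\XX_{2k,R}$ have complexity $O(d)$ for any matrix $\Ps$.

\begin{lem}[nets]\label{lem:net}
Let $\mathbb M$ have complexity at most $\kappa$, where $\kappa\ge1$. There is a set $\mathbb M_0\subset\mathbb M$ of at most $72^\kappa$ unit-norm matrices such that $\|\mb G\|_{\mathbb M}\le\frac54\max_{\M\in\mathbb M_0}\langle\mb G,\M\rangle$ for all $\mb G$. For $0<\eta<1$, a Gaussian operator with $N\ge C\kappa/\eta^2$ rows is an $\eta$-isometry on $\mathbb M$ with probability at least $1-e^{-c\eta^2N}$.
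\end{lem}

\begin{proof}
By \cite[Lemma 3.1]{CP}, the unit sphere of an elementary cone has a $\frac18$-net of size at most $72^{\rho(\dim U+\dim V+1)}$. Let $\mathbb M_0$ be the union of these nets. The difference of two members of one cone is a sum of two orthogonal members. Therefore
\[
\|\mb G\|_{\mathbb M}\le\max_{\M\in\mathbb M_0}\langle\mb G,\M\rangle+\tfrac{\sqrt2}8\|\mb G\|_{\mathbb M},
\]
which proves the first claim. Applying it in each argument reduces the second claim to an $\frac\eta2$-isometry on $\mathbb M_0$. That follows from polarization, Lemma \ref{lem:gauss}(a) and a union bound.
\end{proof}

\begin{lem}[nearest points]\label{lem:proj}
Let $\mathbb K$ be a closed cone and let $\widehat\M$ be a nearest point of $\mathbb K$ to $\B+\De$. Then $\nF{\widehat\M-\B}\le\operatorname{dist}(\B,\mathbb K)+2\|\De\|_{\mathbb K-\mathbb K}$.
\end{lem}

\begin{proof}
Let $\M\in\mathbb K$ be nearest to $\B$, and put $x=\nF{\widehat\M-\B}$ and $\beta=\nF{\M-\B}$. Expanding $\nF{\widehat\M-\B-\De}^2\le\nF{\M-\B-\De}^2$ gives
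\[
x^2-\beta^2\le2\langle\De,\widehat\M-\M\rangle\le2\|\De\|_{\mathbb K-\mathbb K}(x+\beta).\qedhere
\]
\end{proof}

\begin{lem}[{\cite[Lemma 4.10]{Mas}}]\label{lem:VG}
If $p_1\ge4k$, there are at least $\exp(0.23\,k\log\frac{p_1}k)$ vectors in $\{0,1\}^{p_1}$ with exactly $k$ ones whose pairwise Hamming distances exceed $k/2$.
\end{lem}

\section{Proofs}

\subsection{Proof of the minimax upper bound}\label{app:upper}

We first describe short inner matrices. We then analyze the two stages of the estimator and combine the layers.

\begin{lem}[few distorted directions]\label{lem:outliers}
Let $\Ps$ be a Gaussian $m\times p_1$ matrix with $m\ge Ck$, and let $\rho\ge0$ be an integer. With probability at least $1-e^{2kL-m(\rho+1)/32}$, every $\Ps_S$ with $|S|\le2k$ is at Frobenius distance less than $\frac14\sqrt{\rho+1}$ from a matrix whose $|S|$ singular values lie in $[\frac34,\frac54]$. On this event, at most $\rho$ eigenvalues of $\Ps_S^\T\Ps_S$ lie outside $[\frac14,4]$.
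\end{lem}

\begin{proof}
The first property passes to subsets, so assume $|S|=2k\wedge p_1$. The distance in question is a $1$-Lipschitz function of $\Ps_S$. By Lemma \ref{lem:gauss}(b), it vanishes with probability at least $\frac12$. Now apply Lemma \ref{lem:gauss}(c) and a union bound over $S$. If $\rho+1$ singular values were outside $[\frac12,2]$, Mirsky's inequality $\sum_i(s_i(\M)-s_i(\M'))^2\le\nF{\M-\M'}^2$ would make the distance at least $\frac14\sqrt{\rho+1}$.
\end{proof}

\begin{lem}[shifted singular values]\label{lem:shift}
Suppose that at most $\rho$ eigenvalues of $\Ps_S^\T\Ps_S$ lie outside $[\frac14,4]$, and that the nonzero rows of $\mb F$ are indexed by a subset of $S$. Then for all $i\ge1$,
\[
s_{i+\rho}(\mb F)\le2s_i(\Ps\mb F),\qquad s_{i+\rho}(\Ps\mb F)\le2s_i(\mb F).
\]
\end{lem}

\begin{proof}
Restrict to the rows in $S$. Let $\bPi$ be the spectral projection of $\Ps_S^\T\Ps_S$ for $[\frac14,4]$. Then $\operatorname{rank}\bPi^\perp\le\rho$, $\bPi\preceq4\Ps_S^\T\Ps_S$ and $\|\Ps_S\bPi\|\le2$. Weyl's inequality gives
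\[
s_{i+\rho}(\mb F)\le s_i(\bPi\mb F)\le2s_i(\Ps_S\mb F),\qquad
s_{i+\rho}(\Ps_S\mb F)\le s_i(\Ps_S\bPi\mb F)\le2s_i(\mb F).\qedhere
\]
\end{proof}

A short layer may greatly amplify a few directions. The next lemma shows that the row space routine removes their effect: apart from a vanishing term, its error depends on $\B$ only through the trailing singular values.

\begin{lem}[row space estimation]\label{lem:row}
Assume (A3), fix $\B\in\Ps_j\XX_{2k,2r}$, and let $\mb v\sim\mathsf N(\mc W_j(\B)+\mb\zeta,\varsigma^2\mb I)$. Write $\rho=\rho_j$. The output $\bP$ of $\mathsf{Row}_j(\mb v,\varsigma,K)$ satisfies
\begin{align*}
\E_q\big[\|\B\bP^\perp\|_{(\rho)}\big]\le{}&2^{-K}\nF{\B}+12\delta\nF{\B-\B_{[\rho]}}+4\sqrt\rho\,s_{(b-1)\rho+1}(\B)\\
&+18\|\mb\zeta\|_2+C\varsigma\sqrt{\rho\phi_j}.
\end{align*}
\end{lem}

\begin{proof}
Write $\mc W=\mc W_j$ and $\mc D=\mc W^*\mc W-\mathrm{Id}$. We may assume $b\rho<p_2$, since otherwise the output is $\mb I$. Consider step $i$ and condition on the earlier steps. Let $\bP$ be the current projection and $\bP_+$ the next one. The noise $\mb g$ in $\mb v^{(i)}$ is independent of $\bP$ and has variance $\varsigma_i^2=2^{K-i+1}\varsigma^2$. Decompose
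\[
\mc L_{\bP}(\mb v^{(i)})=\M+\mb Z,\qquad \M=\mc L_{\bP}(\mc W\B+\mb\zeta),\qquad\mb Z=\mc L_{\bP}(\mb g),
\]
and put $\De=\M-\B$.

\emph{Step 1: the bias.} For any $\mb u$, both $\mc W\mc S_{\bP}\mb u$ and $\mb u-\mc W\mc S_{\bP}\mb u$ have norm at most $\|\mb u\|_2$. By (A3),
\begin{equation}\label{eq:Lbound}
\|\mc L_{\bP}\mb u\|_{(\rho)}\le\big((1-\delta)^{-1/2}+(1+\delta)^{1/2}\big)\|\mb u\|_2\le3\|\mb u\|_2.
\end{equation}
Put $\mb H=\B\bP-\mc S_{\bP}\mc W\B$, so that $\mb H=\mb H\bP$ and
\[
\mc L_{\bP}\mc W\B-\B=\mc D(\B\bP^\perp+\mb H).
\]
The normal equations give $\langle\mc W(\B\bP^\perp+\mb H),\mc W\mb H\rangle=0$. The matrices $\B\bP^\perp$ and $\mb H$ are orthogonal to each other, and both belong to the set in (A3). Hence $(1-\delta)\nF{\mb H}^2\le\delta\nF{\B\bP^\perp}\nF{\mb H}$, so $\nF{\mb H}\le\nF{\B\bP^\perp}$. Using (A3) again, together with \eqref{eq:Lbound}, we obtain
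\begin{equation}\label{eq:bias}
\|\De\|_{(\rho)}\le2\delta\nF{\B\bP^\perp}+3\|\mb\zeta\|_2.
\end{equation}

\emph{Step 2: the noise.} Let the columns of $\mb Q$ be an orthonormal basis of the range of $\M$. There are at most $p_2$ of them, and they do not depend on $\mb g$. Define
\[
\nu=\|\mb Z^\T\mb Z-\E\mb Z^\T\mb Z\|+2\|\mb Q^\T\mb Z\|^2.
\]
By \eqref{eq:Lbound}, for each unit vector $\mb x$ the Gaussian vector $\mb Z\mb x\in\mathbb R^{m_j}$ has covariance at most $9\varsigma_i^2\mb I$. For the first term of $\nu$, apply Lemma \ref{lem:gauss}(a) on a $\frac14$-net of the unit sphere of $\mathbb R^{p_2}$, of size at most $9^{p_2}$. For the second, apply the scalar Gaussian tail bound on a pair of such nets. For all $u>0$, with probability at least $1-Ce^{-u}$,
\[
\nu\le C\varsigma_i^2\Big(\sqrt{m_j(p_2+u)}+p_2+u\Big).
\]
Integrating the tail gives $\E_q[\sqrt\nu]\le C\varsigma_i\sqrt{\phi_j}$.

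\emph{Step 3: the new subspace.} The matrix \eqref{eq:gram} equals $\mb G=(\M+\mb Z)^\T(\M+\mb Z)-\E\mb Z^\T\mb Z$. For unit $\mb x$ we have $2|\langle\M\mb x,\mb Z\mb x\rangle|\le\frac12\|\M\mb x\|_2^2+2\|\mb Q^\T\mb Z\|^2$. Thus
\[
\tfrac12\M^\T\M-\nu\mb I\preceq\mb G\preceq\tfrac32\M^\T\M+\nu\mb I.
\]
If $\mb x$ is a unit vector in the range of $\bP_+^\perp$, then $\mb x^\T\mb G\mb x$ is at most the $(b\rho+1)$-st largest eigenvalue of $\mb G$. It follows that
\[
\|\M\bP_+^\perp\|^2\le3s_{b\rho+1}(\M)^2+4\nu.
\]
By Weyl's inequality, $s_{b\rho+1}(\M)\le s_{(b-1)\rho+1}(\B)+\|\De\|_{(\rho)}/\sqrt\rho$. Therefore
\begin{align*}
\|\B\bP_+^\perp\|_{(\rho)}&\le\|\De\|_{(\rho)}+\sqrt\rho\,\|\M\bP_+^\perp\|\\
&\le3\|\De\|_{(\rho)}+2\sqrt\rho\,s_{(b-1)\rho+1}(\B)+2\sqrt{\rho\nu}.
\end{align*}

\emph{Step 4: iteration.} The singular values of $\B\bP^\perp$ are at most those of $\B$, so
\[
\nF{\B\bP^\perp}\le\|\B\bP^\perp\|_{(\rho)}+\nF{\B-\B_{[\rho]}}.
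\]
Let $h_i$ be the unconditional value of $\E_q[\|\B\bP^\perp\|_{(\rho)}]$ after step $i$. Since $6\delta\le\frac12$, the preceding bounds and \eqref{eq:bias} give
\[
h_i\le\tfrac12h_{i-1}+6\delta\nF{\B-\B_{[\rho]}}+2\sqrt\rho\,s_{(b-1)\rho+1}(\B)+9\|\mb\zeta\|_2+C\varsigma_i\sqrt{\rho\phi_j}.
\]
The claim follows from $h_0\le\nF{\B}$ and $\sum_i2^{-(K-i)}\varsigma_i\le5\varsigma$.
\end{proof}

\begin{lem}[thresholding]\label{lem:update}
Assume (A2) and (A3), and write $\mc A_J(\X)=\mc W_J(\Ps_J\X)$. Let $\X_{t-1},\Xs\in\XX_{k,r}$ and $\mb v_J=\mc A_J(\Xs-\X_{t-1})+\mb u$. For any projection $\bP$ of rank at most $R$, the thresholding stage gives
\[
\nF{\X_t-\Xs}\le2\nF{\Xs\bP^\perp}+12\delta_0\nF{\X_{t-1}-\Xs}+4\|\mc A_J^*\mb u\|_{\XX_{2k,R}}.
\]
If $\mb u\sim\mathsf N(\mb\zeta,\varsigma^2\mb I)$, then $\E_q[\|\mc A_J^*\mb u\|_{\XX_{2k,R}}]\le2\|\mb\zeta\|_2+C\varsigma\sqrt{d+q}$.
\end{lem}

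\begin{proof}
Applying (A2) column by column, and then (A3), shows that $\mc A_J$ is a $3\delta_0$-isometry on $\XX_{2k,R}$. Hence $\X_{t-1}+\mc A_J^*\mb v_J=\Xs+\De$, where
\[
\|\De\|_{\XX_{2k,R}}\le3\delta_0\nF{\X_{t-1}-\Xs}+\|\mc A_J^*\mb u\|_{\XX_{2k,R}}.
\]
Let $\mathbb K$ consist of the matrices $\X=\X\bP$ with at most $k$ nonzero rows. Then $\Xs\bP\in\mathbb K$ and $\mathbb K-\mathbb K\subset\XX_{2k,R}$. Row selection computes a nearest point of $\mathbb K$ to $\Xs+\De$, so Lemma \ref{lem:proj} applies. Rank truncation at most doubles the distance to $\Xs$, which proves the first claim.

For unit $\X\in\XX_{2k,R}$ we have $\|\mc A_J\X\|_2\le2$. The second claim then follows from Lemma \ref{lem:net} and a union bound over $e^{Cd}$ Gaussian variables of variance at most $4\varsigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Condition on the first $t-1$ iterations. Then $\bE=\Xs-\X_{t-1}\in\XX_{2k,2r}$ is fixed, and $\mb v_j$ is Gaussian with mean $\mc W_j(\Ps_j\bE)+\mb\xi_j/w_j$ and variance $\sigma_t^2/w_j^2$. The projection $\bP$ has rank at most $r+b\sum_j\rho_j\le R$. Since $\X_{t-1}\bP^\perp=\mb0$, the matrix $\mb F=\Xs\bP^\perp$ equals $\bE\bP_j^\perp\bP^\perp$ for every $j$.

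Layer $j$ controls the singular values of $\mb F$ with indices in $(\rho_{j+1},\rho_j]$. Indeed, by (A1) and Lemma \ref{lem:shift},
\begin{equation}\label{eq:peel}
\nF{\mb F}^2=\sum_{j=0}^J\ \sum_{i=\rho_{j+1}+1}^{\rho_j}s_i(\mb F)^2\le4\sum_{j=0}^J\|\Ps_j\mb F\|_{(\rho_j)}^2\le4\sum_{j=0}^J\|\Ps_j\bE\bP_j^\perp\|_{(\rho_j)}^2.
\end{equation}
For $\B=\Ps_j\bE$, the same lemma gives
\[
\nF{\B-\B_{[\rho_j]}}\le2\nF{\bE},\qquad s_{(b-1)\rho_j+1}(\B)\le2s_{(b-2)\rho_j+1}(\bE).
\]
Also $2^{-K_j}\nF{\B}\le\delta\nF{\bE}$. Lemma \ref{lem:row} therefore yields
\begin{equation}\label{eq:level}
\E_q\big[\|\Ps_j\bE\bP_j^\perp\|_{(\rho_j)}\big]\le25\delta\nF{\bE}+8\sqrt{\rho_j}\,s_{(b-2)\rho_j+1}(\bE)+\frac C{w_j}\Big(\|\mb\xi_j\|_2+\sigma_t\sqrt{\rho_j\phi_j}\Big).
\end{equation}
The integer intervals $(\frac{b-2}2\rho_j,(b-2)\rho_j]$ are disjoint, because $\rho_{j+1}\le\rho_j/2$. Hence
\[
\sum_j\rho_j\,s_{(b-2)\rho_j+1}(\bE)^2\le\frac2{b-2}\nF{\bE}^2=2^{-14}\nF{\bE}^2.
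\]
Put $\eta_t=\sigma_t\sqrt{\Gamma_q}+(\sum_j\|\mb\xi_j\|_2^2/w_j^2)^{1/2}$. For $q\ge2$, Minkowski's inequality gives $\E_q[(\sum_jU_j^2)^{1/2}]\le(\sum_j\E_q[U_j]^2)^{1/2}$. Combining this with \eqref{eq:peel}, \eqref{eq:level} and $\delta\sqrt{J+1}=\delta_0$, we obtain
\[
\E_q\big[\nF{\mb F}\big]\le\big(50\delta_0+\tfrac18\big)\nF{\bE}+C\eta_t.
\]
The first bound in Lemma \ref{lem:update} is deterministic, so it applies although $\bP$ depends on $\mb v_J$. Note that $112\delta_0+\frac14<\frac12$ and $(d+q)/w_J^2\le\Gamma_q$. After removing the conditioning, we get
\[
\E_q\big[\nF{\X_t-\Xs}\big]\le\tfrac12\E_q\big[\nF{\X_{t-1}-\Xs}\big]+C\eta_t.
\]
Since $\sum_t2^{-(T-t)}\sigma_t\le5\sigma$, this proves \eqref{eq:main}.

For $\widehat\X$, the number $T$ is independent of $\mb y''$. Thus \eqref{eq:main} applies conditionally on $T$, with $\sqrt2\sigma$ in place of $\sigma$. Let $\mb z'_J$ be the noise in $\mb y'_J$. The isometry property of $\mc A_J$ gives $\nF{\Xs}\le2(\|\mb y'_J\|_2+\|\mb z'_J\|_2)/w_J$. By the choice of $T$,
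\[
\E_q\big[2^{-T}\nF{\Xs}\big]\le\frac2{w_J}\Big(\sigma+\frac{\E_q[\|\mb z'_J\|_2]}{2n}\Big)\lesssim\frac{\sigma\sqrt q}{w_J}\le\sigma\sqrt{\Gamma_q}.\qedhere
\]
\end{proof}

\subsection{Proof of the minimax lower bound}

We construct a packing and then randomize it, so that the measurements see only the average energy $\bar\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The unit ball of $\XX_{k,r}$ contains a $\frac1{16}$-separated set $\mathbb U$ with
\[
\log|\mathbb U|\ge cd\vee\log16.
\]
To see this, note that the matrices supported on a fixed $k\times r$ block form a subspace contained in $\XX_{k,r}$, as do those supported on $r$ fixed rows. A volume comparison gives a separated set of size at least $16^{r(k\vee p_2)}$. If $p_1<4k$, then $L<3$ and this suffices. Otherwise, divide the vectors of Lemma \ref{lem:VG} by $\sqrt k$ and place them in the first column. This gives a second separated set, of size at least $e^{ckL}$. Take the larger of the two.

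Let $\mb U$ be uniform on $\mathbb U$, and let $\bPi_1,\bPi_2$ be independent uniform signed permutation matrices. Put $\Xs=33\tau\,\bPi_1\mb U\bPi_2\in\XX_{k,r}$. The entries of $\Xs$ are centered and uncorrelated, with equal variances. Hence $\E\|\mc A(\Xs)\|_2^2\le33^2\tau^2\,\E\bar\gamma$.

Given $\bPi_1$ and $\bPi_2$, distinct targets are more than $2\tau$ apart. Rounding $\widehat\X$ to the nearest one therefore recovers $\mb U$ with probability at least $\frac12$. By Fano's inequality, the conditional mutual information $\mathsf I$ of $\mb U$ and $\mb y$ given $(\bPi_1,\bPi_2,\mc A)$ satisfies
\[
\mathsf I\ge\tfrac12\log|\mathbb U|-\log2\ge\tfrac14\log|\mathbb U|\gtrsim d.
\]
On the other hand, the Gaussian channel capacity bound and Jensen's inequality give
\[
\mathsf I\le\frac n2\log\Big(1+\frac{33^2\tau^2\,\E\bar\gamma}{n\sigma^2}\Big).
\]
Using $\log(1+x)\le x$, we get $\tau^2\E\bar\gamma\gtrsim\sigma^2d$. Using $\log(1+x)\le\sqrt x$, we get $\tau^2\E\bar\gamma\gtrsim\sigma^2d^2/n$.
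\end{proof}

\subsection{Proofs of the extensions}

\begin{proof}[Proof of Proposition \ref{prop:each}]
Use two Gaussian layers with $w_0=w_1=\frac13$, $\rho_0=2r$, $\rho_1=1$, $m_0=\lceil C_1d/r\rceil$ and $m_1=\lceil C_1(kL+p_2)\rceil$. Give each $\mc W_j$ exactly $\lceil C_2d\rceil$ rows. Conditions (A2), (A3) and $\gamma_{1,1}\le1$ follow as in Corollary \ref{cor:opt}. For the fixed row support $S$ of $\Xs$, Lemma \ref{lem:gauss}(b) shows that the singular values of $\Ps_{0,S}$ lie in $[\frac12,2]$. These events hold together with the stated probability.

Let $\bP=\mathsf{Row}_0(3\mb y_0,0,T)$. The matrix $\B=\Ps_0\Xs$ has rank at most $r$, so Lemma \ref{lem:row} gives
\[
\nF{\Xs\bP^\perp}\le2\|\B\bP^\perp\|_{(\rho_0)}\lesssim2^{-T}\nF{\Xs}+\|\mb\xi\|_2.
\]
Run the thresholding stage $T$ times from $\X_0=\mb0$ with this fixed $\bP$, and apply Lemma \ref{lem:update} at each step.
\end{proof}

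\begin{proof}[Proof of Theorem \ref{thm:double}]
\emph{The operator.} Put $\ell=\lceil\sqrt r\rceil$ and $m=\lceil C(k+kL/\sqrt r)\rceil$. By Lemmas \ref{lem:gauss} and \ref{lem:outliers}, there is an $m\times p$ matrix $\Ps$ with column norms at most $2$ that meets the hypothesis of Lemma \ref{lem:shift}, with $\rho=\ell$, for all $|S|\le2k$. Let $\mc A'$ be the operator of Corollary \ref{cor:opt} for $p\times m$ matrices. Its parameters satisfy $d\asymp rk+\sqrt r\,kL$ and $\theta\ge2\sqrt r$, so $J\le1$.

Let $\Ph$ have $O(kL)$ rows and satisfy (A2). Let $\mathbb M$ be the union of two sets of square matrices of that order:
\begin{itemize}
\item the matrices of rank at most $2\ell$;
\item the matrices of rank at most $2r$ with columns in the range of $\Ph_U$ and rows in the range of $\Ph_V$, for some $|U|,|V|\le2k$.
\end{itemize}
By Lemma \ref{lem:net}, there is a $\frac1{12}$-isometry $\mc W$ on $\mathbb M$ with $O(rk+\sqrt r\,kL)$ rows. We measure
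\[
\mc A'(\X\Ps^\T),\qquad\mc A'(\X^\T\Ps^\T),\qquad\mc W(\Ph\X\Ph^\T).
\]
This operator has $\bar\gamma\lesssim1$. Rescaling it to have $\bar\gamma\le1$ changes only the constants.

\emph{Approximate supports.} Write $\varepsilon=2^{-T}\nF{\Xs}+\|\mb\xi\|_2$. By Corollary \ref{cor:opt}(b), running $T+\lceil\log_2(1+\|\Ps\|)\rceil$ iterations on the first block estimates $\Xs\Ps^\T$ within $C\varepsilon$. Let $S$ be the row support of this estimate, so $|S|\le k$. Let $\mb F$ be $\Xs$ with the rows in $S$ set to zero. Then $\nF{\Ps\mb F^\T}\lesssim\varepsilon$, and Lemma \ref{lem:shift} gives $\nF{\mb F-\mb F_{[\ell]}}\lesssim\varepsilon$.

Put $\B=\Ph\Xs\Ph^\T$, and let $\bPi$ project onto the range of $\Ph_S$. Then $\bPi^\perp\B=\bPi^\perp\Ph\mb F\Ph^\T$. Since $\mb F-\mb F_{[\ell]}$ is doubly sparse, $\bPi^\perp\B$ is within $C\varepsilon$ of a matrix of rank at most $\ell$. In the same way, the second block gives a set $S'$, and a projection $\bPi'$ onto the range of $\Ph_{S'}$, such that $\B(\bPi')^\perp$ has this property.

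\emph{Recovery of $\B$.} Let $\mathbb K$ consist of the matrices $\M$ whose three orthogonal blocks
\[
\bPi\M\bPi',\qquad\bPi\M(\bPi')^\perp,\qquad\bPi^\perp\M
\]
have ranks at most $r$, $\ell$ and $\ell$, respectively. A nearest point of $\mathbb K$ is found by truncating each block. Let $\B_{\mathbb K}$ be this point for $\B$. We have shown that $\beta=\nF{\B-\B_{\mathbb K}}\lesssim\varepsilon$.

Every member of $\mathbb K-\mathbb K$ is a sum of three mutually orthogonal members of $\mathbb M$. So is $\B-\B_{\mathbb K}$, as we see by taking $U$ and $V$ to be the unions of $S$ and $S'$ with the true row and column supports. On such sums, $\mc W$ is a $\frac14$-isometry.

Let $\mb y_3$ be the third block of measurements. Start from $\B_0=\mb0$, and let $\B_{t+1}$ be a nearest point of $\mathbb K$ to $\B_t+\mc W^*(\mb y_3-\mc W\B_t)$. Writing $\B-\B_t=(\B-\B_{\mathbb K})+(\B_{\mathbb K}-\B_t)$ and applying Lemma \ref{lem:proj}, we get
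\[
\nF{\B_{t+1}-\B}\le\tfrac12\nF{\B_t-\B}+2\beta+4\|\mb\xi\|_2.
\]
Hence $\nF{\B_T-\B}\lesssim\varepsilon$.

\emph{Recovery of $\Xs$.} Suppose that $\mb Y$ has at most $k$ nonzero rows and that we observe $\mb V=\Ph\mb Y+\mb N$. Start from $\mb Y_0=\mb0$, and let $\mb Y_{t+1}$ keep the $k$ largest rows of $\mb Y_t+\Ph^\T(\mb V-\Ph\mb Y_t)$. By (A2) and Lemma \ref{lem:proj},
\[
\nF{\mb Y_{t+1}-\mb Y}\le2\delta_0\nF{\mb Y_t-\mb Y}+4\nF{\mb N}.
\]
Running $T$ steps on $\mb V=\B_T$ estimates $\Xs\Ph^\T$ within $C\varepsilon$. Running $T$ steps on the transpose of that estimate recovers $(\Xs)^\T$ within $C\varepsilon$.
\end{proof}

\end{document}
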